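# A short proof of symmetry breaking in the helical code, and a classification of its Gibbs states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucas recently proved that a nearest-neighbour chain with spins in $\mathbb Z^2$ has, at every positive temperature, a family of symmetry-breaking Gibbs states $\mu^c$ indexed by $c\in\mathbb R^2$. We give a short elementary proof. Two independent finite-volume samples are very likely to meet on both sides of a given window, and exchanging them between the meeting points shows that their laws in the window nearly coincide. The estimate is uniform in $c$ and allows boundary errors that grow with the volume. Together with a two-site energy inequality, it also proves Lucas's conjecture that the $\mu^c$ are the only extremal Gibbs states.

## 1. Introduction

### The model

Fix $0<\beta<\infty$ and $A\in\mathrm{SL}(2,\mathbb Z)$ with trace $t\ge 3$. Every symmetric positive definite hyperbolic matrix in $\mathrm{SL}(2,\mathbb Z)$, the case treated in [1], satisfies this. The eigenvalues of $A$ are $\lambda>1$ and $\lambda^{-1}$. Write $|\cdot|$ for the $\ell^1$ norm on $\mathbb R^2$.

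A configuration $x\in\Omega=(\mathbb Z^2)^{\mathbb Z}$ has *bonds*
$$\sigma_j=x_j-Ax_{j+1}\in\mathbb Z^2 .$$
A *box* $\Lambda$ is an integer interval $[l,r]$, $l<r$, together with prescribed end values $x_l,x_r\in\mathbb Z^2$. Its Gibbs measure, on configurations on $[l,r]$ with these end values, is
$$\mu_\Lambda(x)=Z_\Lambda^{-1}e^{-\beta H(x)},\qquad H(x)=\sum_{j=l}^{r-1}|\sigma_j| .$$

A probability measure on $\Omega$ is a *Gibbs state* if, for all $l<r$, the conditional law of the spins in $[l,r]$ given the spins outside $(l,r)$ is the corresponding box measure. This is the usual DLR condition, since every finite set lies in the interior of an interval. The helical symmetries are
$$(Tx)_j=x_{j+1},\qquad (U_ax)_j=x_j+A^{-j}a\quad(a\in\mathbb Z^2).$$

For $b\in\Omega$, let $\mu_N^b$ be the measure of the box $[-N,N]$ with end values $b_{-N},b_N$. Let $\|\mu-\nu\|_W$ be the total variation distance between the marginals on $W$, that is, the supremum of $|\mu(E)-\nu(E)|$ over events $E$ determined by the spins in $W$. Put $W_N=\{j:|j|\le N/2\}$.

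### Previous work

Lucas [1] introduced this model, building on the helical repetition code of [2]. His main theorem [1, Theorem 3.15] is the following. Let $c\in\mathbb R^2$, let $\mathcal R:\mathbb R^2\to\mathbb Z^2$ be any rounding map with bounded error, and put $b_j=\mathcal R(A^{-j}c)$. Then $\mu_N^b$ converges in total variation on every finite window to a Gibbs state $\mu^c$. The limit does not depend on $\mathcal R$ and is equivariant under $T$ and $U_a$.

He also proves that $\mu^c$ is continuous in $c$, exponentially localised around $A^{-j}c$, and extremal [1, Corollaries 3.16–3.18, Theorem 3.19]. He raises the conjecture that there are no other extremal states, and leaves it open [1, §2.2].

The only earlier proof I know is the one in [1, §§4–5]. It expands the partition function in excursions from a tube around $A^{-j}c$ and encodes them in an auxiliary inhomogeneous Markov chain with a countdown variable. For that chain it proves a minorisation bound, a Lyapunov bound, and a weighted coupling contraction in the style of Hairer and Mattingly [3]. It then resamples the excursions to return to the spins, and repeats the construction in the opposite direction.

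### What is new

The first contribution is a proof of the following theorem that needs none of those constructions.

**Theorem 1.** *There are constants $C,\gamma>0$, depending only on $A$ and $\beta$, and for every $c\in\mathbb R^2$ a Gibbs state $\mu^c$, such that*
$$\|\mu_N^b-\mu^c\|_{W_N}\le Ce^{-\gamma N}\tag{1}$$
*whenever $N\ge2$ and $|b_j-A^{-j}c|\le N$ for $j=\pm N$. Moreover,*
$$T_*\mu^c=\mu^{A^{-1}c},\qquad (U_a)_*\mu^c=\mu^{c+a}.$$

Every rounding map satisfies the hypothesis for large $N$, so this contains the whole of Lucas's main theorem. The complete proof is Section 2. Section 3 deduces continuity, localisation and extremality.

The second contribution is a proof of the conjecture, in Section 4.

**Theorem 2.** *Every Gibbs state equals $\int\mu^c\,\pi(dc)$ for a unique Borel probability measure $\pi$ on $\mathbb R^2$. The extremal Gibbs states are exactly the $\mu^c$.*

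An appendix gives a short proof of the separate finite-ring theorem of [1].

No result of [1] is assumed. Inequality (4) below is a form of Lucas's "linear soundness" [1, Theorem 4.4], with a shorter proof. Exchanging two independent samples on a region enclosed by agreements is an idea of van den Berg [4].

## 2. Proof of Theorem 1

Using the $\ell^1$ operator norm, put
$$L=1+\max(\|A\|,\|A^{-1}\|),\qquad \kappa=\sum_{v\in\mathbb Z^2}e^{-\beta|v|/2}\in(1,\infty).$$
A configuration in a box is determined by its $r-l$ bonds, so
$$Z_\Lambda\le\sum_x e^{-\beta H(x)/2}\le\kappa^{\,r-l}.\tag{2}$$

Fix $c$. No constant below depends on it. Let $\xi_j=A^{-j}c$, and choose $z_j\in\mathbb Z^2$ with $|z_j-\xi_j|\le1$. For a configuration in a box, write
$$d_j=x_j-\xi_j,\qquad D=\sum_{j=l}^r|d_j|,\qquad B=|d_l|+|d_r| .$$
Call $r-l+B$ the *size* of the box.

We have $\sigma_j=d_j-Ad_{j+1}$. The Cayley–Hamilton identity $A+A^{-1}=tI$ therefore gives
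$$t\,d_j=d_{j-1}+d_{j+1}-\sigma_{j-1}+A^{-1}\sigma_j\qquad(l<j<r).\tag{3}$$
It follows that
$$H\le LD,\qquad D\le LH+3B.\tag{4}$$
The first bound is the triangle inequality. For the second, take norms in (3) and sum over $j$ to get $3(D-B)\le 2D+LH$.

**Lemma 3 (a sample stays close to $\xi$ on average).** *There is $K=K(A,\beta)$ such that every box of size at most $n$ satisfies $\mu_\Lambda(D>Kn)\le e^{-n}$.*

*Proof.* The configuration with interior spins $z_j$ has $D\le n$, so $Z_\Lambda\ge e^{-\beta Ln}$ by (4). By (2),
$$\mu_\Lambda(H>hn)\le e^{\beta Ln}\,e^{-\beta hn/2}\,\kappa^n .$$
This is at most $e^{-n}$ for a large enough $h=h(A,\beta)$. By (4) we may take $K=Lh+3$. ∎

**Lemma 4 (two samples meet).** *There is $\gamma=\gamma(A,\beta)\in(0,1)$ with the following property. Let $x,x'$ be independent samples from two boxes of size at most $4N$. Let $S$ consist of at least $N/3$ consecutive sites interior to both boxes. Then*
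$$\mathbb P(x_j\ne x'_j\text{ for all }j\in S)\le3e^{-\gamma N}.$$

*Proof.* Let $J$ consist of every second site of $S$, starting with the first, so that $|J|\ge N/6$. Condition on all spins of both samples outside $J$. The remaining spins are then independent, and each is the middle spin of a three-site box. For $j\in J$, the conditioning determines
$$m_j=\sum_{i=j\pm1}\big(|x_i-\xi_i|+|x'_i-\xi_i|\big).$$
Applying (2) and $H\le LD$ to the two three-site boxes at $j$, we find that $x_j=x'_j=z_j$ with conditional probability at least
$$\kappa^{-4}e^{-\beta L(2+m_j)} .$$

By Lemma 3, except with probability $2e^{-4N}$,
$$\sum_{j\in J}m_j\le2D(x)+2D(x')\le16KN .$$
Whenever $\sum_{j\in J} m_j\le16KN$, at most $N/12$ sites of $J$ have $m_j>192K$. At each of the other sites, of which there are at least $N/12$, the samples meet independently with conditional probability at least $\delta=\kappa^{-4}e^{-\beta L(2+192K)}$. So the probability of no meeting is at most $2e^{-4N}+(1-\delta)^{N/12}$. Take $\gamma=\delta/12$. ∎

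**Lemma 5 (exchange).** *Let $x,x'$ be independent samples from boxes $\Lambda,\Lambda'$ that both contain $[p,q]$. Let $F$ be the event that they agree at some site $\le p$ and at some site $\ge q$. Then*
$$\|\mu_\Lambda-\mu_{\Lambda'}\|_{[p,q]}\le1-\mathbb P(F).$$

*Proof.* On $F$, exchange $x$ and $x'$ between the first and last sites at which they agree. This preserves the end values and the set of agreement sites, so it is an involution of $F$. It only trades bonds between the two samples, so it preserves $H(x)+H(x')$ and hence $\mathbb P$. It interchanges the restrictions of $x$ and $x'$ to $[p,q]$. Thus $\mathbb P(x\in E,\,F)=\mathbb P(x'\in E,\,F)$ for every event $E$ determined on $[p,q]$, and the bound follows. ∎

**Convergence.** For $N\ge2$, call a box *$N$-good* if it contains $[-N,N]$ and has size at most $4N$. Each of the intervals $(-N,-N/2]$ and $[N/2,N)$ contains $\lfloor N/2\rfloor\ge N/3$ sites. Apply Lemma 4 to both intervals, and then apply Lemma 5. This gives
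$$\|\mu_\Lambda-\mu_{\Lambda'}\|_{W_N}\le6e^{-\gamma N}\qquad\text{for all $N$-good }\Lambda,\Lambda'.\tag{5}$$

The boxes of $\mu_N^z$ and $\mu_{N+1}^z$ are both $N$-good, since $2N+4\le4N$. By (5), the marginals of $\mu_N^z$ on any finite window are Cauchy in total variation. Their limits are consistent probability measures, so Kolmogorov's extension theorem gives a probability measure $\mu^c$ on $\Omega$. For any $N$-good $\Lambda$, summing (5) along $\mu_\Lambda,\mu_{N+1}^z,\mu_{N+2}^z,\dots$ gives
$$\|\mu_\Lambda-\mu^c\|_{W_N}\le Ce^{-\gamma N},\qquad C=\frac{6}{1-e^{-\gamma}}.\tag{6}$$
The boxes in Theorem 1 are $N$-good, so (1) follows.

**The DLR equations.** Let $\omega$ be a configuration on a finite window $W\supseteq[l,r]$, and let $\Lambda$ be the box $[l,r]$ with end values $\omega_l,\omega_r$. For all large $N$,
$$\mu_N^z(x=\omega\text{ on }W)=\mu_N^z\big(x=\omega\text{ on }W\setminus(l,r)\big)\;\mu_\Lambda(\omega|_{[l,r]}).$$
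The identity passes to the limit $\mu^c$. Since $W$ and $\omega$ are arbitrary, $\mu^c$ is a Gibbs state.

**Equivariance.** The maps $T$ and $U_a$ carry $\mu_{N+1}^z$ to the measures of boxes that are $N$-good for $A^{-1}c$ and for $c+a$, respectively. Apply (6) with those parameters and let $N\to\infty$. This completes the proof of Theorem 1. ∎

## 3. Continuity, localisation and extremality

Define
$$\Omega_c=\{x\in\Omega:\ |x_j-A^{-j}c|\le|j|\text{ for all but finitely many }j\}.$$
These sets are pairwise disjoint, because for $c\ne c'$ the sequence $A^{-j}(c-c')$ grows exponentially in at least one direction.

**Corollary 6.**

(a) *If $N\ge2$ and $|c-c'|\le L^{-N}$, then $\|\mu^c-\mu^{c'}\|_{W_N}\le2Ce^{-\gamma N}$.*

(b) *There are $C',\alpha>0$, depending only on $A$ and $\beta$, such that $\mu^c(|x_j-A^{-j}c|\ge s)\le C'e^{-\alpha s}$ for all $c$, $j$ and $s\ge0$.*

(c) *$\mu^c$ is the unique Gibbs state giving full measure to $\Omega_c$. The states $\mu^c$ are mutually singular and extremal.*

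*Proof.* (a) For $j=\pm N$ we have $|z_j-A^{-j}c'|\le2\le N$. So (1) applies to $\mu_N^z$ with both $c$ and $c'$.

(b) Lemma 3 for $\mu_N^z$, together with (1), gives
$$\mu^c(|x_0-c|>4KN)\le e^{-4N}+Ce^{-\gamma N}\qquad(N\ge2).$$
This proves the claim for $j=0$, uniformly in $c$. By equivariance, $x_j$ under $\mu^c$ has the law of $x_0$ under $\mu^{A^{-j}c}$.

(c) Part (b) and the Borel–Cantelli lemma give $\mu^c(\Omega_c)=1$. Let $\mu$ be any Gibbs state, and let $E$ depend on finitely many spins. The DLR equations and (1) give
$$\mu(E)=\int\mu_N^x(E)\,\mu(dx)\ \text{ for large }N,\qquad\lim_{N\to\infty}\mu_N^x(E)=\mu^c(E)\ \text{ for }x\in\Omega_c.\tag{7}$$
If $\mu(\Omega_c)=1$, bounded convergence gives $\mu=\mu^c$. If $\mu^c$ is a proper convex combination of two Gibbs states, both give full measure to $\Omega_c$, so both equal $\mu^c$. ∎

This recovers [1, Corollaries 3.16–3.18, Theorem 3.19]. The almost sure limits in Corollary 3.18 hold at every point of $\Omega_c$, since there $\lambda^{-|j|}(x_j-A^{-j}c)\to0$.

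**Remark (asymmetric boxes).** The two ends may also recede at unrelated speeds, as in [1, Corollary 5.12]. Let $\Lambda$ have $l<-N$, $r>N$, and both end values within $R$ of $\xi$, where $1\le R\le N-1$. For $n\ge N$, let $\Lambda_n$ be $\Lambda$ cut down to $[l,r]\cap[-n,n]$, with value $z_j$ at any new endpoint $j$.

Both $\Lambda_n$ and $\Lambda_{n+1}$ have size at most $4n$. On each side, either they share an endpoint and its value, so that samples agree there, or Lemma 4 applies to the sites with $n/2\le|j|<n$ on that side. By Lemma 5 their measures differ by at most $6e^{-\gamma n}$ on $W_N$. Since $\mu_{\Lambda_N}=\mu_N^z$ and $\Lambda_n=\Lambda$ for large $n$, we get $\|\mu_\Lambda-\mu^c\|_{W_N}\le2Ce^{-\gamma N}$.

## 4. Proof of Theorem 2

In view of (7), the task is to show that every Gibbs state is carried by $\bigcup_c\Omega_c$. The reason is that no boundary condition can force an interior bond to be large.

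**Lemma 7.** *Every Gibbs state $\mu$ satisfies $\mu(|\sigma_j|\ge2tk)\le4e^{-\beta k}$ for all $j\in\mathbb Z$ and all integers $k\ge0$.*

*Proof.* Let $w$ be one of the four vectors $\pm(1,0),\pm(0,1)$. Let $\Lambda$ be the box $[j-1,j+2]$ with arbitrary end values. Consider the bijection
$$x_j\mapsto x_j-A^{-1}w,\qquad x_{j+1}\mapsto x_{j+1}+w .$$
Since $A+A^{-1}=tI$, its effect on the bonds is
$$(\sigma_{j-1},\sigma_j,\sigma_{j+1})\mapsto(\sigma_{j-1}+w,\ \sigma_j-tw,\ \sigma_{j+1}+w).$$
If $w\cdot\sigma_j\ge t$, then $|\sigma_j-tw|=|\sigma_j|-t$, so $H$ decreases by at least $t-2\ge1$.

Put $E_k=\{w\cdot\sigma_j\ge tk\}$. For $k\ge1$ the bijection maps $E_k$ into $E_{k-1}$, so $\mu_\Lambda(E_k)\le e^{-\beta}\mu_\Lambda(E_{k-1})$. Hence $\mu_\Lambda(E_k)\le e^{-\beta k}$, and averaging over the end values gives $\mu(E_k)\le e^{-\beta k}$. If $|\sigma_j|\ge2tk$, then $E_k$ occurs for one of the four choices of $w$. ∎

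The move above is a toppling of a dissipative sandpile. The series below is the standard Green's function, or homoclinic, construction for a hyperbolic matrix. See [5, 6] for these notions in symbolic dynamics.

*Proof of Theorem 2.* Let $\mu$ be a Gibbs state. By Lemma 7, the $\sigma_j$ are bounded in $L^2(\mu)$ uniformly in $j$. Let $P_+$ and $P_-$ be the spectral projections of $A$ for $\lambda$ and $\lambda^{-1}$, and set
$$y_j=\sum_{k\ge0}\lambda^{-k}P_-\sigma_{j+k}-\sum_{k\ge1}\lambda^{-k}P_+\sigma_{j-k}.$$
These series converge absolutely almost surely, and the $y_j$ are also bounded in $L^2(\mu)$ uniformly in $j$. Telescoping gives
$$y_j-Ay_{j+1}=P_-\sigma_j+P_+\sigma_j=x_j-Ax_{j+1}.$$
Therefore $x_j-y_j=A^{-j}\hat c(x)$ for all $j$, where $\hat c(x)=x_0-y_0$ is a measurable function of $x$.

By Chebyshev's inequality, $\sum_j\mu(|y_j|>|j|)<\infty$. The Borel–Cantelli lemma then gives $x\in\Omega_{\hat c(x)}$ for $\mu$-almost every $x$. Now (7) and bounded convergence yield
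$$\mu(E)=\int\mu^{\hat c(x)}(E)\,\mu(dx)$$
for every event $E$ depending on finitely many spins. The map $c\mapsto\mu^c$ is measurable by Corollary 6(a). Thus $\mu=\int\mu^c\,\pi(dc)$, where $\pi$ is the law of $\hat c$ under $\mu$.

The sets $\Omega_c$ are disjoint, so $\hat c=c$ holds $\mu^c$-almost surely. In any representation $\mu=\int\mu^c\,\pi(dc)$, the measure $\pi$ must therefore be the law of $\hat c$. This proves uniqueness.

Mixtures of Gibbs states are Gibbs states. Hence $\pi\mapsto\int\mu^c\,\pi(dc)$ is an affine bijection from the probability measures on $\mathbb R^2$ onto the Gibbs states, and the extremal states correspond to the point masses. ∎

## Appendix. The finite ring

This appendix is not used above. It reproves the concentration theorem [1, Theorem 6.7].

Let $M=(A^n-I)\mathbb Z^2$ and $G=\mathbb Z^2/M$. The matrix $A$ acts on $G$, and $A^n$ acts as the identity. For $g\in G$, let $|g|$ be the least norm of a lift. Let $\mu$ be the Gibbs measure on $G^{\mathbb Z/n\mathbb Z}$ for $H=\sum_j|x_j-Ax_{j+1}|$. Let $\rho$ be the least norm of a nonzero vector of $M$.

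The number $\rho$ grows exponentially in $n$. Indeed, if $0\ne m=(A^n-I)v$ with $v\in\mathbb Z^2$, then $\det(v,Av)$ is a nonzero integer because $\lambda$ is irrational. So
$$L|m|^2\ge|\det(m,Am)|=|\det(A^n-I)|\,|\det(v,Av)|\ge\lambda^n-2 .$$
The scale $r_n$ used in [1] satisfies $M\subseteq r_n\mathbb Z^2$, so $r_n\le\rho$. The following statement therefore gives the concentration and separation bounds of [1] for large $n$.

**Proposition 8.** *For $a\in G$, let*
$$X_a=\{x:\ |x_j-A^{-j}a|<\rho/(3L)\text{ for all }j\}=U_aX_0 .$$
*Configurations in different sets $X_a$ differ by more than $\rho/(3L)$ at some site, and*
$$1-\kappa^ne^{-\beta\rho/(6L^2)}\le|G|\,\mu(X_a)\le1 .$$

*Proof.* For separation we argue as in [1]. Suppose $|A^{-j}a|<\rho/L$ for all $j$, and choose shortest lifts $v_j$ of $A^{-j}a$, $j\in\mathbb Z/n\mathbb Z$. Then $v_j-Av_{j+1}$ lies in $M$ and has norm less than $\rho$, so it vanishes. Thus $v_0=A^nv_0$, which forces $a=0$. Applying this to a difference $a-a'\ne0$, the triangle inequality gives the separation.

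The map from configurations to bonds is a group homomorphism. Its kernel consists of the $|G|$ configurations $(A^{-j}a)_j$. So the partition function is at least $|G|$, while $\sum_xe^{-\beta H(x)/2}\le|G|\kappa^n$. Hence
$$\mu\big(H\ge\rho/(3L^2)\big)\le\kappa^ne^{-\beta\rho/(6L^2)} .$$

Suppose $H(x)<\rho/(3L^2)$, and let $\tilde\sigma_j$ be shortest lifts of the bonds of $x$. The sum $\sum_{j=0}^{n-1}A^j\tilde\sigma_j$ telescopes to $0$ in $G$, so it equals $(I-A^n)y_0$ for some $y_0\in\mathbb Z^2$. The recursion $y_j-Ay_{j+1}=\tilde\sigma_j$ then defines an $n$-periodic integer sequence.

Apply (3) to $y$ with $c=0$, take norms, and sum around the ring. This gives $\sum_j|y_j|\le LH(x)<\rho/(3L)$. Modulo $M$, the difference $x-y$ has zero bonds, so $x\in X_a$ for some $a$. The sets $X_a$ are disjoint and have equal probability by symmetry, and the bounds follow. ∎
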